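\documentclass[a4paper,10pt]{article}

\usepackage{amssymb,amsmath,mathrsfs,amsthm}

\newenvironment{proofof}[1]{\par\noindent{\bf Proof of #1.}}{\par\rightline{$\blacksquare$}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{col}[defi]{Corollary}
\newtheorem{theorem}[defi]{Theorem}

\def\va{\varepsilon}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\R{{\mathbb R}}
\newcommand{\B}{{\mathscr B}}

\begin{document}

\title{\bf Time regularity of diagonal L\'evy-type evolution\\ via Doob's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bednorz, G\l{}owienko and Talarczyk on the cylindrical c\`adl\`ag property of a diagonal linear equation with L\'evy noise in a Hilbert space, together with their characterization in the $\alpha$-stable case. Once the large jumps are removed, a sum of independent Ornstein--Uhlenbeck processes with arbitrary rates is a martingale minus an average of martingales, so Doob's inequality controls its supremum. The argument uses neither Bernoulli processes nor the Skorohod topology, and it extends to nonsymmetric noise with a Gaussian part. Averaging also yields their theorem on c\`adl\`ag modifications of stable integrals.
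\end{abstract}

\section{Introduction}

Let $H$ be a separable Hilbert space with an orthonormal basis $(e_n)_{n\ge1}$, and consider the equation
\begin{equation}
dX_t=AX_t\,dt+dZ_t,\qquad X_0=0,\qquad t\in T=[0,a].
\label{e:basic}
\end{equation}
We assume that it is diagonal: $Ae_n=-\gamma_ne_n$ with $\gamma_n>0$, and $Z=\sum_n\sigma_nL^{(n)}e_n$ with $\sigma_n\ge0$. Here the $L^{(n)}$ are independent symmetric real L\'evy processes, with L\'evy measures $\nu_n$ and no Gaussian part. The series for $Z$ need not converge in $H$. The solution is $X_t=\sum_nX^{(n)}_te_n$, where
\[
X^{(n)}_t=\sigma_n\int_0^te^{-\gamma_n(t-s)}\,dL^{(n)}_s .
\]
We speak of the $\alpha$-stable case if $\E e^{i\theta L^{(n)}_t}=e^{-t|\theta|^\alpha}$ for all $n$, with a fixed $\alpha\in(0,2)$. In that case $X$ is $H$-valued precisely when
\begin{equation}
\sum_{n=1}^\infty\frac{\sigma_n^\alpha}{1+\gamma_n}<\infty .
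\label{e:Hvalued}
\end{equation}

An $H$-valued solution often has no c\`adl\`ag modification in $H$, see \cite{BGIPPZ} and \cite{LZ1}. Peszat and Zabczyk \cite{PZ} therefore studied weaker properties. They call $X$ cylindrical c\`adl\`ag if, for each $z\in H$, there is a c\`adl\`ag modification of
\begin{equation}
Y_t=\langle z,X_t\rangle=\sum_{n=1}^\infty\langle z,e_n\rangle X^{(n)}_t,\qquad t\in T.
\label{e:Y}
\end{equation}
Put $b_n=|\sigma_n\langle z,e_n\rangle|$. The main theorem of Bednorz, G\l{}owienko and Talarczyk \cite[Theorem 4.1]{BGT} says that such a modification exists, whatever the rates $\gamma_n$ are, if
\begin{equation}
\sum_{n=1}^\infty\int_\R\big(|b_ny|^2\wedge1\big)\,\nu_n(dy)<\infty .
\label{e:condition}
\end{equation}
Liu and Zhai \cite{LZ2} had obtained this with the first power in place of the square. In the $\alpha$-stable case \eqref{e:condition} is also necessary, which answers Question 4 of \cite{PZ}. Our purpose is to give a simpler proof of the theorem of \cite{BGT} in its full generality.

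The only earlier proof that we know is the one in \cite{BGT}. It writes the noise as a Poisson sum with random signs and conditions on the times and absolute values of the jumps. It then applies a maximal inequality for Bernoulli processes due to Bednorz and Martynek \cite[Theorem 1]{BM}, whose proof uses chaining, hypercontractivity and concentration. The passage to the limit is made with Kallenberg's theorems \cite{Kal} on series in the Skorohod space. There are also general c\`adl\`ag criteria for infinitely divisible processes, such as \cite[Theorem 4.3]{BR} and \cite[Theorem 1]{GKS}, but they require quantitative bounds on the increments of the kernel. For superpositions of Ornstein--Uhlenbeck processes this leads in \cite[Corollary 1]{GKS} to a moment condition on the rates.

The proof below rests on the identity
\[
\int_0^te^{-\gamma(t-s)}\,dV_s=V_t-\int_0^\infty e^{-u}\,V_{(t-u/\gamma)_+}\,du .
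\]
On the right, the rate $\gamma$ appears only as a delay, and the probability measure $e^{-u}du$ does not depend on it. A sum over coordinates with different rates can therefore be moved inside the integral. For fixed $u$ the integrand is then a sum of independent, deterministically delayed L\'evy processes. Such a sum has independent increments, so after truncation Doob's inequality applies to it. Apart from basic facts on L\'evy processes and sums of independent variables, nothing else is needed.

Several ingredients are not new. The identity is ordinary integration by parts followed by a change of variable. Removing the large jumps and comparing the solution with the noise are both steps of \cite{BGT}. The averaging amounts to writing a monotone function as a mixture of indicators, a standard device in empirical process theory (see e.g.\ \cite[Section 2.6]{VW}). A related use of Abel summation, for coefficients that keep a fixed order, is \cite[Proposition 1]{BM}. What we add is the observation that averaging all coordinates over one common parameter $u$ reduces the theorem to Doob's inequality.

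Section 2 sets up the representation of $Y$. Section 3 recalls the necessary condition, which is needed only for the characterization in the stable case. Section 4 contains the main theorem and its proof. In Section 5 we prove the theorem of \cite{BGT} on stable integrals in the same way.

\section{Representation of the solution}

For a c\`adl\`ag function $x$ on $T$ we write $\|x\|_\infty=\sup_{t\in T}|x_t|$ and $\Delta x_t=x_t-x_{t-}$. The supremum can be taken over the countable set $Q=(T\cap\mathbb Q)\cup\{a\}$, so all suprema below are measurable. We use Doob's inequality in the form
\begin{equation}
\E\|N\|_\infty^2\le4\,\E N_a^2 ,
\label{e:Doob}
\end{equation}
valid for every square integrable c\`adl\`ag martingale $(N_t)_{t\in T}$.

For $\gamma>0$ and a c\`adl\`ag function $x$ with $x_0=0$, define
\begin{equation}
(R_\gamma x)_t=x_t-\int_0^t\gamma e^{-\gamma(t-s)}x_s\,ds
=x_t-\int_0^\infty e^{-u}\,x_{(t-u/\gamma)_+}\,du .
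\label{e:R}
\end{equation}
The second form follows by substituting $u=\gamma(t-s)$, since the last integrand vanishes for $u\ge\gamma t$. The first integral is continuous in $t$. Thus $R_\gamma x$ is c\`adl\`ag and has the same jumps as $x$.

Fix $z\in H$, take c\`adl\`ag versions of the $L^{(n)}$, and set
\[
V^{(n)}=\sigma_n\langle z,e_n\rangle L^{(n)},\qquad Y^{(n)}=\langle z,e_n\rangle X^{(n)} .
\]
Integration by parts gives
\begin{equation}
Y^{(n)}_t=\int_0^te^{-\gamma_n(t-s)}\,dV^{(n)}_s=(R_{\gamma_n}V^{(n)})_t .
\label{e:Yn}
\end{equation}
We say that $Y$ is well defined if the series $Y_t=\sum_nY^{(n)}_t$ converges a.s.\ for each $t\in T$. This holds if $X$ is $H$-valued, but we do not assume that it is.

For $\va>0$ let $B_n(\va)$ be the event that $|\Delta V^{(n)}_t|\ge\va$ for some $t\in T$. The number of such jumps is a Poisson variable, and so
\begin{equation}
\P(B_n(\va))=1-e^{-a\lambda_n(\va)},\qquad\text{where}\quad
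\lambda_n(\va)=\nu_n(\{y:b_n|y|\ge\va\}).
\label{e:Bn}
\end{equation}
In particular, $\sum_n\P(B_n(\va))$ and $\sum_n\lambda_n(\va)$ converge or diverge together. By symmetry, $\lambda_n(\va)=2\nu_n([\va/b_n,\infty))$ when $b_n>0$.

In the $\alpha$-stable case $\nu_n(dy)=c_\alpha|y|^{-1-\alpha}dy$, where $c_\alpha^{-1}=\int_\R(1-\cos y)|y|^{-1-\alpha}dy$. Then
\begin{equation}
\lambda_n(\va)=\frac{2c_\alpha}{\alpha}\,\va^{-\alpha}b_n^\alpha,\qquad
\int_{b_n|y|\le\va}|b_ny|^2\,\nu_n(dy)=\frac{2c_\alpha}{2-\alpha}\,\va^{2-\alpha}b_n^\alpha .
\label{e:stable_values}
\end{equation}

\section{Necessary condition}

The following result goes back to \cite{LZ2}. Its proof is essentially that of \cite[Theorem 3.1]{BGT} and is included only to keep the paper self-contained.

\begin{theorem}\label{thm:necessary}
Suppose that $Y$ is well defined and has a c\`adl\`ag modification. Then, for every $\va>0$,
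\begin{equation}
\sum_{n=1}^\infty\nu_n(\{y:b_n|y|\ge\va\})<\infty .
\label{e:large}
\end{equation}
\end{theorem}

\begin{proofof}{Theorem \ref{thm:necessary}}
A L\'evy process a.s.\ has no jump in a given countable set, and a c\`adl\`ag path has countably many jumps. By Fubini's theorem, a L\'evy process and a c\`adl\`ag process independent of it a.s.\ have no common jump.

Let $\tilde Y$ be a c\`adl\`ag modification of $Y$. The process $\tilde Y-Y^{(n)}$ is a c\`adl\`ag modification of $\sum_{k\ne n}Y^{(k)}$, so it is independent of $V^{(n)}$. Since $\Delta Y^{(n)}=\Delta V^{(n)}$, it follows that a.s.\ $\Delta\tilde Y_t=\Delta V^{(n)}_t$ at every jump time $t$ of $V^{(n)}$. Also, a.s.\ no two of the $V^{(n)}$ jump at the same time. A path of $\tilde Y$ has finitely many jumps of absolute value at least $\va$. Hence a.s.\ only finitely many of the independent events $B_n(\va)$ occur, and \eqref{e:large} follows from the second Borel--Cantelli lemma and \eqref{e:Bn}.
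\end{proofof}

\section{Sufficient condition}

We come to the main theorem.

\begin{theorem}[{\cite[Theorem 4.1]{BGT}}]\label{thm:sufficient}
Suppose that, for some $\va>0$, condition \eqref{e:large} holds and
\begin{equation}
\sum_{n=1}^\infty\int_{b_n|y|\le\va}|b_ny|^2\,\nu_n(dy)<\infty .
\label{e:small}
\end{equation}
Then $Y$ is well defined and has a c\`adl\`ag modification.
\end{theorem}

The two hypotheses together are equivalent to \eqref{e:condition}. We first derive the characterization in the stable case, which is Example 4.3 and Corollary 4.4 of \cite{BGT}.

\begin{col}\label{cor:stable}
Consider the $\alpha$-stable case, $0<\alpha<2$.
\begin{itemize}
\item[(i)] $Y$ is well defined and has a c\`adl\`ag modification if and only if $\sum_nb_n^\alpha<\infty$.
\item[(ii)] Under \eqref{e:Hvalued}, $X$ is cylindrical c\`adl\`ag if and only if $\sum_n\sigma_n^{2\alpha/(2-\alpha)}<\infty$.
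\end{itemize}
\end{col}

\begin{proofof}{Corollary \ref{cor:stable}}
Part (i) follows from Theorems \ref{thm:necessary} and \ref{thm:sufficient} by \eqref{e:stable_values}. As $z$ runs through $H$, the sequence $w_n=|\langle z,e_n\rangle|^\alpha$ runs through all nonnegative elements of $\ell^{2/\alpha}$. By H\"older's inequality and the uniform boundedness principle, $\sum_n\sigma_n^\alpha w_n$ is finite for all of them if and only if $(\sigma_n^\alpha)$ belongs to the dual space $\ell^{2/(2-\alpha)}$. This proves (ii).
\end{proofof}

The theorem is a consequence of one estimate, whose constant does not depend on the rates.

\begin{lem}\label{lem:max}
Let $(M^{(n)})_{n\in F}$ be a finite family of independent, centered, square integrable c\`adl\`ag L\'evy processes. Then, for any $\gamma_n>0$,
\[
\E\Big\|\sum_{n\in F}R_{\gamma_n}M^{(n)}\Big\|_\infty^2\le16\sum_{n\in F}\E\big(M^{(n)}_a\big)^2 .
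\]
\end{lem}

\begin{proofof}{Theorem \ref{thm:sufficient}}
Remove the large jumps by setting
\[
M^{(n)}_t=V^{(n)}_t-\sum_{s\le t}\Delta V^{(n)}_s1_{\{|\Delta V^{(n)}_s|\ge\va\}},\qquad
W^{(n)}=R_{\gamma_n}M^{(n)} .
\]
The $M^{(n)}$ are independent centered L\'evy processes. By \eqref{e:small}, their variances
\[
v_n=\E\big(M^{(n)}_a\big)^2=a\int_{b_n|y|<\va}|b_ny|^2\,\nu_n(dy)
\]
are summable. Outside $B_n(\va)$ the paths of $M^{(n)}$ and $V^{(n)}$ agree on $T$. Therefore \eqref{e:Yn}, \eqref{e:Bn}, \eqref{e:large} and the Borel--Cantelli lemma show that a.s.
\begin{equation}
W^{(n)}=Y^{(n)}\ \text{ on $T$, for all but finitely many $n$.}
\label{e:agree}
\end{equation}
For fixed $t$ the variables $W^{(n)}_t$ are independent and centered, and their variances are summable by Lemma \ref{lem:max}. So their series converges a.s., and $Y$ is well defined by \eqref{e:agree}.

Choose $n_1<n_2<\dots$ with $\sum_{n>n_j}v_n\le4^{-j}$. By Lemma \ref{lem:max},
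\[
\E\sum_{j=1}^\infty\Big\|\sum_{n_j<n\le n_{j+1}}W^{(n)}\Big\|_\infty\le\sum_{j=1}^\infty4\cdot2^{-j}<\infty .
\]
Thus a.s.\ $\sum_{n\le n_j}W^{(n)}$ converges uniformly on $T$ as $j\to\infty$, and by \eqref{e:agree} so does $\sum_{n\le n_j}Y^{(n)}$. The limit of the latter sums is c\`adl\`ag, being a uniform limit of c\`adl\`ag functions, and for each $t$ it equals $Y_t$ a.s.
\end{proofof}

\begin{proofof}{Lemma \ref{lem:max}}
Let $v=\sum_{n\in F}\E(M^{(n)}_a)^2$, and for $u\ge0$ put
\[
N^u_t=\sum_{n\in F}M^{(n)}_{(t-u/\gamma_n)_+},\qquad t\in T .
\]
The summands are independent c\`adl\`ag processes, each with independent centered increments. Hence $N^u$ also has independent centered increments, and it is a martingale in its own filtration. By \eqref{e:Doob},
\[
\E\|N^u\|_\infty^2\le4\sum_{n\in F}\E\big(M^{(n)}_{(a-u/\gamma_n)_+}\big)^2\le4v .
\]
Summing \eqref{e:R} over $n\in F$ gives, path by path,
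\[
\sum_{n\in F}(R_{\gamma_n}M^{(n)})_t=\int_0^\infty e^{-u}\big(N^0_t-N^u_t\big)\,du .
\]
Since $e^{-u}du$ is a probability measure, Jensen's inequality and Fubini's theorem yield
\[
\E\Big\|\sum_{n\in F}R_{\gamma_n}M^{(n)}\Big\|_\infty^2
\le\int_0^\infty e^{-u}\big(2\E\|N^0\|_\infty^2+2\E\|N^u\|_\infty^2\big)\,du\le16v .
\]
\end{proofof}

This completes the proof of the main theorem. The next two remarks are not needed for it.

\begin{rem}
The proof in \cite{BGT} also shows that the whole series $\sum_nY^{(n)}$ converges uniformly a.s. Here this takes one more use of Doob's inequality. For fixed $k$, the sequence $\|\sum_{n=k}^lW^{(n)}\|_\infty$, $l\ge k$, is a square integrable submartingale, because it is a countable supremum of absolute values of martingales in $l$. By Lemma \ref{lem:max},
\[
\E\sup_{l\ge k}\Big\|\sum_{n=k}^lW^{(n)}\Big\|_\infty^2\le64\sum_{n\ge k}v_n .
\]
Hence $\sup_{l\ge r\ge k}\|\sum_{n=r}^lW^{(n)}\|_\infty$ tends to $0$ in $L^2$ as $k\to\infty$. It is monotone in $k$, so it tends to $0$ a.s. The claim now follows from \eqref{e:agree}.
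\end{rem}

\begin{rem}
Symmetry served only to center $M^{(n)}$. Let the $V^{(n)}$ be arbitrary independent L\'evy processes, with drifts $d_n$ (for the truncation $1_{\{|y|<1\}}$), Gaussian variances $q_n$ and L\'evy measures $\rho_n$. The conclusion of Theorem \ref{thm:sufficient} then holds provided that
\[
\sum_{n=1}^\infty\Big(|d_n|+q_n+\int_\R(y^2\wedge1)\,\rho_n(dy)\Big)<\infty .
\]
Indeed, removing the jumps of absolute value at least $1$ leaves $d_nt+M^{(n)}_t$, where $M^{(n)}$ is centered and $v_n=aq_n+a\int_{|y|<1}y^2\rho_n(dy)$. The $M^{(n)}$ are treated as above. The drifts contribute the continuous functions $d_n(1-e^{-\gamma_nt})/\gamma_n$, which are bounded by $a|d_n|$ and so form a uniformly convergent series.
\end{rem}

\section{C\`adl\`ag modification of stable integrals}

Let $0<\alpha<2$, let $(E,\B,m)$ be a $\sigma$-finite measure space, and let $\Lambda$ be a symmetric $\alpha$-stable random measure with control measure $m$. The integral $\int_Eg\,d\Lambda$ is defined and a.s.\ linear for $g\in L^\alpha(m)$, and it satisfies
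\begin{equation}
\E\exp\Big(i\int_Eg\,d\Lambda\Big)=\exp\Big(-\int_E|g|^\alpha\,dm\Big),
\label{e:chf}
\end{equation}
see \cite[Chapter 3]{ST}. In \cite{BGT} the next theorem is also deduced from the inequality of \cite{BM}. We average over level sets of the kernel instead.

\begin{theorem}[{\cite[Theorem 5.1]{BGT}}]\label{thm:integrals}
Let $f=f_1-f_2$, where $f_1,f_2:T\times E\to[0,\infty)$ are jointly measurable. Suppose that, for $i=1,2$, the function $f_i(\cdot,x)$ is nondecreasing and c\`adl\`ag for $m$-almost every $x$, and $f_i(a,\cdot)\in L^\alpha(m)$. Then the process
\[
X_t=\int_Ef(t,x)\,\Lambda(dx),\qquad t\in T,
\]
has a c\`adl\`ag modification.
\end{theorem}

\begin{proofof}{Theorem \ref{thm:integrals}}
By linearity, and after discarding a null set, we may assume that $f(\cdot,x)$ is nonnegative, nondecreasing and c\`adl\`ag for every $x$. Let $\pi$ be a Poisson random measure on $(\R\setminus\{0\})\times E$ with intensity $\mu(dy\,dx)=c_\alpha|y|^{-1-\alpha}dy\,m(dx)$. For $h(y,x)=yf(a,x)$ and $r>0$ we have
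\[
\mu(|h|>r)=Kr^{-\alpha},\qquad K=\frac{2c_\alpha}{\alpha}\int_Ef(a,x)^\alpha\,m(dx)<\infty .
\]
So the sets $D_0=\{|h|>1\}$ and $D_n=\{2^{-n}<|h|\le2^{1-n}\}$, $n\ge1$, have finite measure, and each process
\[
\xi^{(n)}_t=\int_{D_n}yf(t,x)\,\pi(dy\,dx)
\]
is a.s.\ a finite sum of c\`adl\`ag functions.

Fix $n\ge1$. Since $0\le f(t,x)\le f(a,x)$, we can write
\[
\xi^{(n)}_t=\int_0^1N^u_t\,du,\qquad
N^u_t=\int_{D_n}h(y,x)\,1_{\{f(t,x)\ge uf(a,x)\}}\,\pi(dy\,dx).
\]
The indicator is nondecreasing and right-continuous in $t$. Thus $N^u$ is c\`adl\`ag, and its initial value and successive increments are Poisson integrals over disjoint sets. They are therefore independent, and they are centered by symmetry in $y$. So $N^u$ is a martingale, and \eqref{e:Doob} gives
\[
\E\|\xi^{(n)}\|_\infty^2\le\int_0^1\E\|N^u\|_\infty^2\,du\le4\int_{D_n}h^2\,d\mu\le16K\,2^{-(2-\alpha)n}.
\]
It follows that $\sum_{n\ge1}\E\|\xi^{(n)}\|_\infty<\infty$. Hence a.s.\ the series $\xi=\sum_{n\ge0}\xi^{(n)}$ converges uniformly and is c\`adl\`ag.

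It remains to compare $\xi$ with $X$. Let $g=\sum_{j=1}^k\theta_jf(t_j,\cdot)$ with $\theta_j\in\R$ and $t_j\in T$. The function $yg(x)$ vanishes outside $\bigcup_nD_n$, so
\[
\E\exp\Big(i\sum_{j=1}^k\theta_j\xi_{t_j}\Big)
=\exp\Big(-\int\big(1-\cos(yg(x))\big)\,\mu(dy\,dx)\Big)
=\exp\Big(-\int_E|g|^\alpha\,dm\Big).
\]
By \eqref{e:chf}, $X$ and $\xi$ have the same finite-dimensional distributions. In particular, a.s.\ $(X_t)_{t\in Q}$ is bounded and has finitely many upcrossings of every interval with rational endpoints. Therefore $\tilde X_t=\lim_{s\in Q,\,s\downarrow t}X_s$ for $t<a$, together with $\tilde X_a=X_a$, defines a c\`adl\`ag process. It is a modification of $X$ because $X$, like $\xi$, is right-continuous in probability.
\end{proofof}

\end{document}
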